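\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\let\opn\operatorname
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\NN{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fa{\mathfrak{a}}
\newcommand\Hom{\opn{Hom}}
\newcommand\Ext{\opn{Ext}}
\newcommand\ext{\opn{ext}}
\newcommand\Hilb{\opn{Hilb}}
\newcommand\BoX{\opn{\mathsf{b-pol}}}

\title[The most singular points of $\Hilb^d(\mathbb{A}^3)$]{The most singular points of the Hilbert scheme of points in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

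\begin{document}

\begin{abstract}
We show that, among the subschemes of $\mathbb{A}^3$ of length $d$, the largest dimension of a tangent space to the Hilbert scheme increases strictly with the least degree of a surface containing the subscheme. This proves the monotonicity conjecture of Ascott, Rezaee and Zhou, and the necessary condition conjecture of Rezaee, in dimension three for all $d$. We also find the largest tangent dimension on $\Hilb^d(\mathbb{A}^3)$, exactly for infinitely many non-tetrahedral $d$ and up to $O(d^{5/12})$ for every $d$. The proofs use coordinates which also appear in Yanagawa's alternative polarization of a Borel fixed ideal.
\end{abstract}

\maketitle

\section{Introduction}
Let $S:=\kk[x,y,z]$, where $\kk$ is a field, and set $\fm:=(x,y,z)$. An ideal $I\subset S$ of finite colength $d$ is a point of $\Hilb^d(\mathbb{A}^3)$, and the tangent space at this point has dimension
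$$T(I):=\dim_\kk \Hom_S(I,S/I).$$
Every $d\ge1$ can be written in exactly one way as
\begin{equation}\label{ktr}
d=\binom{k+2}{3}+\sum_{i=0}^{t-1}(k+1-i)+r
\end{equation}
with $k\ge1$, $0\le t\le k$ and $0\le r\le k-t$. The {\it initial degree} of $I$ is the least degree of a non-zero polynomial in $I$. It lies between $1$ and $k$. Let $T(d)$ be the maximum of $T(I)$ over all ideals of colength $d$, and $T_m(d)$ the maximum over those of initial degree $m$.

Our main result, Theorem~\ref{main}, states that
\begin{equation}\label{mono}
T_1(d)<T_2(d)<\cdots<T_k(d) \qquad \text{for all } d.
\end{equation}
This is the three-dimensional case of the monotonicity conjecture of Ascott, Rezaee and Zhou \cite{ARZ}. It implies that a Borel fixed ideal with $T(I)=T(d)$ is contained in $\fm^k$, which is the three-dimensional case of the necessary condition conjecture of Rezaee \cite[Conjecture~B]{R}.

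The problem of finding $T(d)$ goes back to Brian\c{c}on and Iarrobino \cite{BI}. They conjectured that the maximum is attained by $\fm^k$ if $t=r=0$, and more generally by the lexsegment ideal $E(d)$ of colength $d$ with $\fm^{k+1}\subset E(d)\subset\fm^k$. The second conjecture was disproved by Sturmfels \cite{St} for $d=8,16$, and by Ramkumar and Sammartano \cite{RS} for infinitely many $d$. The first was proved up to a factor $4/3$ in \cite{RS}, and then in full by Mackenzie and Rezaee \cite{MR}. Recently, Rezaee and Saberi \cite{RSa} proved the necessary condition conjecture for a large class of $d$. As they do, we compare an upper bound with explicit ideals. Our upper bound is sharp enough to treat every $d$ and every initial degree.

The coordinates used for this bound also appear in the alternative (or box) polarization $\BoX(I)$ of a Borel fixed ideal, which was studied by Yanagawa \cite{Y} following Nagel and Reiner \cite{NR}. It describes a monomial $x^iy^jz^l$ by the partial sums $(i,\,i+j,\,i+j+l)$. The central step of \cite{Y} is to compute a colon ideal by comparing these partial sums. The tangent space is also controlled by colon ideals, and we prove \eqref{mono} by expressing their colengths as counts of such triples, which also index the associated primes of $\BoX(I)$.

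In Section~4, we take the last partial sum as a new exponent. This turns $I$ into a much smaller monomial ideal, and yields values of $T(d)$. Set
$$\sigma:=\binom{k+1}{2}+t \qquad\text{and}\qquad L(d):=\sigma(\sigma+k+1)+\binom{t+1}{2}.$$
We prove in Theorems~\ref{exact} and \ref{asymp} that
\begin{align*}
T(d)&=L(d)=T(E(d)) && \text{if } r=0,\\
T(d)&=T(\fm^k)+T(r) && \text{if } t=0,\\
T(d)&=L(d)+\tfrac14(6r)^{4/3}+O(r^{5/4}) && \text{for all } d.
\end{align*}
Here $T(d)$ has order $d^{4/3}$, and the error term is $O(d^{5/12})$. By comparison, the bound $(2k+1)d-2\binom{k+2}{4}$, which settles the case $t=r=0$, is off by a quantity of order $d$ for most $d$. We also show that the second conjecture of \cite{BI} fails for a set of $d$ of density one.

The conjectures of \cite{ARZ,R} are stated in every dimension, and we do not treat dimensions greater than three. Nor do we determine $T(d)$ exactly when both $t$ and $r$ are positive.

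\section{Preparation}
We write $\ell(M)$ for $\dim_\kk M$, and $\hom$, $\ext^1$ for the dimensions of $\Hom$, $\Ext^1$. The letter $I$ always denotes a proper ideal of $S$ of finite colength, and we put $T(0):=0$. Set $P:=\kk[y,z]$ and $\fn:=(y,z)\subset P$. We call a monomial ideal {\it Borel fixed} if its set of monomials is closed under replacing a factor $z$ by $y$, and a factor $y$ by $x$. The following reduction is standard.

\begin{lem}\label{reduction}
The number $T_m(d)$ does not depend on $\kk$, and it is attained by a Borel fixed ideal. Moreover, $T(d+d')\ge T(d)+T(d')$.
\end{lem}

\begin{proof}
The function $T(I)$ is upper semicontinuous in flat families. An initial ideal for a degree compatible order has the same colength and initial degree as $I$, so $T_m(d)$ is attained by a monomial ideal. For monomial ideals, $T(I)$ is independent of $\kk$ by \cite[\S1]{RS}. In characteristic $0$ we can then pass to the generic initial ideal, which is Borel fixed and has the same Hilbert function \cite[\S15.9]{E}. For the last assertion, take a disjoint union of subschemes.
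\end{proof}

From now on, $\kk$ has characteristic $0$. For a monomial $w=x^iy^jz^l$, set $c(w)=(c_1,c_2,c_3):=(i,\,i+j,\,i+j+l)$. The map $w\mapsto c(w)$ is a bijection onto the weakly increasing triples in $\NN^3$, which we order componentwise. In the notation of \cite{Y},
$$\BoX(w)=x_1\cdots x_{c_1}\cdot y_{c_1+1}\cdots y_{c_2}\cdot z_{c_2+1}\cdots z_{c_3},$$
and $\BoX(I)$ is generated by the $\BoX(w)$, where $w$ runs over the minimal generators of $I$. Set
$$C(I):=\{\,c(w)\mid w\notin I\,\}\qquad\text{and}\qquad \fp_c:=(x_{c_1+1},y_{c_2+1},z_{c_3+1}).$$

\begin{lem}[cf. {\cite[proof of Theorem~3.2]{Y}}]\label{order}
Let $I$ be Borel fixed.
\begin{itemize}
\item[(1)] If $c\in C(I)$ and $c'\le c$ is weakly increasing, then $c'\in C(I)$.
\item[(2)] The associated primes of $\BoX(I)$ are the $\fp_c$ with $c\in C(I)$.
\end{itemize}
\end{lem}

\begin{proof}
Multiplication by $z$, $y/z$ and $x/y$ raises $c_3$, $c_2$ and $c_1$ respectively by one. We can go from $c'$ to $c$ by applying these operations in this order, and (1) follows.

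Comparing $c_1,c_2,c_3$ in turn, we see that $\BoX(w)\notin\fp_c$ if and only if $c(w)\le c$. Hence $\BoX(I)\subset \fp_c$ for all $c\in C(I)$. By \cite[Theorem~3.4]{Y}, $\BoX(I)$ is a polarization of $I$. So it is Cohen--Macaulay of codimension $3$ and degree $\#C(I)$, and has no other associated primes.
\end{proof}

Let $I$ be Borel fixed of initial degree $m$. Write $I=\bigoplus_i x^iI_i$ with ideals $I_0\subset I_1\subset\cdots\subset I_m=P$. For $0\le i\le m$, let $a_i$ be the initial degree of $I_i$, and set $h_i:=a_i+i$. Since $x^iy^{a_i}\in I$, we have
$$h_0\ge h_1\ge\cdots\ge h_{m-1}\ge h_m=m.$$
We call $\ba=(a_0,\ldots,a_{m-1})$ the {\it sequence of $I$}. For $i<m$, let $\lambda_i(n)$ be the number of $c\in C(I)$ with $c_1=i$ and $c_3=n$. By Lemma~\ref{order}, these are the triples with $i\le c_2<i+\lambda_i(n)$. We have
\begin{equation}\label{full}
\lambda_i(n)=n+1-i \ \text{ if } i\le n<h_i, \qquad \lambda_i(n)\le n-i \ \text{ if } n\ge h_i.
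\end{equation}

\begin{dfn}
Let $\ba=(a_0,\ldots,a_{m-1})$ be a strictly decreasing sequence of positive integers. The {\it flat ideal} $F(\ba)$ is the Borel fixed ideal $(x^m)+\sum_{i<m}x^i\fn^{a_i}S$. We write $d(\ba)=\sum_i\binom{a_i+1}{2}$ for its colength, and set $T(\ba):=T(F(\ba))$. We also set
$$\pi(\ba):=\{\,(i,j)\in\NN^2\mid i<m,\ j<a_i+i-m\,\},\qquad \eta(\ba):=\sum_{(i,j)\in\pi(\ba)}(i+j+1).$$
\end{dfn}

The set $\pi(\ba)$ is a Young diagram, and $\eta(\ba)$ is the sum of its hook lengths. Raising the $a_i$ one step at a time from $m-i$, we get
\begin{equation}\label{volume}
d(\ba)=\binom{m+2}{3}+\sum_{(i,j)\in\pi(\ba)}(m+1-i+j).
\end{equation}

We next bound $T(I)$ by restricting scalars to $P$. This method is due to Ramkumar and Sammartano \cite[\S4]{RS}, and was refined in \cite{MR}. Let $M$ be an $S$-module of finite length. The exact sequence
$$0\to S\otimes_PM\xrightarrow{\,x\otimes1-1\otimes x\,}S\otimes_PM\to M\to0$$
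gives a long exact sequence relating $\Ext_S^\bullet(M,M)$ to the endomorphism $\delta:\varphi\mapsto x\varphi-\varphi x$ of $\Ext_P^\bullet(M,M)$. The kernel and cokernel of $\delta$ on $\Hom_P(M,M)$ have the same dimension. Hence
\begin{equation}\label{change}
\ext^1_S(M,M)-\hom_S(M,M)=\ell\big(\ker(\delta|_{\Ext^1_P(M,M)})\big).
\end{equation}
For $P$-modules $M,N$ of finite length, the Euler characteristic of $\Ext^\bullet_P(M,N)$ is zero, and $\Ext^2_P(M,N)$ is dual to $\Hom_P(N,M)$. So
\begin{equation}\label{duality}
\ext^1_P(M,N)=\hom_P(M,N)+\hom_P(N,M).
\end{equation}
In particular, both sides of \eqref{change} are at most $2\hom_P(M,M)$.

\begin{lem}\label{basic}
Let $I$ be Borel fixed of initial degree $m$ and colength $d$, and set $R:=S/I$. Then $T(I)\le d+2\hom_P(R,R)$, and
\begin{equation}\label{homP}
\hom_P(R,R)=md-\sum_{0\le i<p<m}\ell\big(P/(I_i:I_p)\big)\le md-\binom{m+2}{4}.
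\end{equation}
If $I=F(\ba)$, then $T(I)=d+2\hom_P(R,R)$. With $s:=\sum_ia_i$, we have
\begin{equation}\label{flat}
T(\ba)=d(\ba)+s^2+\sum_i(2i+1)a_i=s(s+m+1)+\eta(\ba).
\end{equation}
\end{lem}

\begin{proof}
Since $T(I)=\ext^1_S(R,R)$ and $\hom_S(R,R)=d$, the first assertion follows from \eqref{change} and \eqref{duality}. As a $P$-module, $R=\bigoplus_{i<m}R_i$ with $R_i=x^i\cdot P/I_i$, and $\Hom_P(R_p,R_i)\cong(I_i:I_p)/I_i$. If $p\le i$, then $I_i:I_p=P$. If $p>i$, then $I_i:I_p\subset\fn^{a_i-a_p}\subset\fn^{p-i}$. Since $\sum_{i<p<m}\binom{p-i+1}{2}=\binom{m+2}{4}$, we get \eqref{homP}.

By \eqref{duality}, $\ext^1_P(P/\fn^a,P/\fn^b)=ab+\min(a,b)$ for $a,b\ge1$. This Ext module is the cokernel of $P/\fn^b\to\Hom_P(\fn^a,P/\fn^b)$. In degree $b-a-1$, the source has dimension $\max(b-a,0)$ and the target has dimension $(a+1)b$. So the cokernel is concentrated in this degree.

Now let $I=F(\ba)$. Then $\Ext^1_P(R_i,R_p)$ is concentrated in degree $h_p-h_i-1$. The map $\delta$ has degree $1$, and sends this summand to the summands with indices $(i,p+1)$ and $(i-1,p)$. Their degrees are at most $h_p-h_i-1$. Hence $\delta=0$ on $\Ext_P^1(R,R)$, and
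$$T(I)=d+\ext^1_P(R,R)=d+\sum_{i,p}\big(a_ia_p+\min(a_i,a_p)\big).$$
This gives the first formula in \eqref{flat}. It follows that
$$T(\ba)-s(s+m+1)=\sum_i\Big(\binom{a_i+1}{2}+(2i-m)a_i\Big).$$
The right side vanishes if $a_i=m-i$ for all $i$. It increases by $i+j+1$ when $a_i$ goes from $m-i+j$ to $m-i+j+1$. So it equals $\eta(\ba)$.
\end{proof}

For a Borel fixed ideal $I$, let $z^b$ be the least power of $z$ in $I$, and let $I^+$ be spanned by all monomials of $I$ except $z^b$. Then $I^+$ is a Borel fixed ideal of the same initial degree, and its colength is larger by one. It is the flat limit of $I\cap(x,y,z-\varepsilon)$ as $\varepsilon\to0$. By semicontinuity,
\begin{equation}\label{plus}
T(I^+)\ge T(I)+3.
\end{equation}

\section{Main Results}
Let $I$ be Borel fixed of initial degree $m$ and colength $d$. For $p<m$, set
$$\rho_p:=\lambda_p(h_p)\qquad\text{and}\qquad f_p:=y^{\rho_p}z^{a_p-\rho_p}\in I_p.$$
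Thus $x^pf_p$ is the monomial of $I$ with $c_1=p$, $c_3=h_p$ and $c_2$ as small as possible. Define
$$U(I):=(2m+1)d-2\sum_{0\le i<p<m}\ell\big(P/(I_i:f_p)\big).$$

\begin{lem}\label{U}
We have $T(I)\le U(I)$, with equality if $I$ is flat, and $U(I^+)\ge U(I)+3$. Moreover,
\begin{equation}\label{colon}
\ell\big(P/(I_i:f_p)\big)=\binom{p-i+1}{2}+\gamma(i,p)
\end{equation}
for $i<p<m$, where
$$\gamma(i,p):=\sum_{n\ge h_p}\min\big\{\,p-i+1+n-h_p,\ \max(\lambda_i(n)-\rho_p,0)\,\big\}.$$
\end{lem}

\begin{proof}
We have $I_i:I_p\subset I_i:f_p$, and both ideals equal $\fn^{a_i-a_p}$ if $I$ is flat. So the first assertion follows from Lemma~\ref{basic}. Passing from $I$ to $I^+$ removes one monomial from $I_0$, and changes neither $I_p$ nor $f_p$ for $p\ge1$. Each of the $m-1$ colengths $\ell(P/(I_0:f_p))$ grows by at most one, so $U$ grows by at least $3$.

To prove \eqref{colon}, let $0\le j\le q$. The monomial $x^if_p\,y^jz^{q-j}$ has partial sums $(i,\ i+\rho_p+j,\ n)$, where $n=h_p+q-(p-i)$. If $q<p-i$, then $n<h_p\le h_i$, so this triple lies in $C(I)$. These monomials contribute $\binom{p-i+1}{2}$. If $q\ge p-i$, the triple lies in $C(I)$ if and only if $j<\lambda_i(n)-\rho_p$. These monomials contribute $\gamma(i,p)$.
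\end{proof}

We say that a sequence $\bb=(b_0,\ldots,b_{m-1})$ of positive integers is {\it balanced of type $(K,u)$}, where $1\le u\le m$, if
$$b_i+i=K+1 \ \text{ for } i<u,\qquad b_i+i=K \ \text{ for } u\le i<m.$$
The next result shows that $F(\bb)$ maximizes $U$ up to an absolute constant.

\begin{prop}\label{key}
Let $\bb$ be balanced of length $m$ and type $(K,u)$. Let $I$ be Borel fixed of initial degree $m$ and colength $d(\bb)$. Then
$$U(I)\le T(\bb)+4.$$
Moreover, $U(I)\le T(\bb)$ unless $u<m$, $u\le3$ and $h_0\le K$ all hold.
\end{prop}

\begin{proof}
The numbers $a_i,h_i,\lambda_i,\rho_i$ and $\gamma$ refer to $I$. Set $\Gamma_p:=\sum_{i<p}\gamma(i,p)$ and $\Gamma:=\sum_{p<m}\Gamma_p$. The corresponding numbers for $F(\bb)$ are $\Phi_p:=0$ for $p<u$, and
\begin{equation}\label{Phi}
\Phi_p:=\sum_{i<u}(p-i+1)=\binom{p+1}{2}-\binom{p-u+1}{2}+u \quad\text{for } u\le p<m.
\end{equation}
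Set $\Phi:=\sum_{p<m}\Phi_p$. By Lemma~\ref{U},
$$U(I)-T(\bb)=2(\Phi-\Gamma).$$
If $u=m$, then $\Phi=0$ and we are done. So assume that $u<m$. Then $K\ge m$. Let $\tau$ be the number of $i<m$ with $h_i>K$.

\medskip

\noindent{\it Claim 1.} If $\tau\ge u$, then $\Gamma\ge\Phi$.

\medskip

\noindent{\it Proof of Claim 1.} We use twice the inequality
\begin{equation}\label{convex}
\binom{\alpha+1}{2}\ge\binom{\beta+1}{2}+\beta(\alpha-\beta)\qquad(\alpha,\beta\in\NN).
\end{equation}
For $u\le p<m$, set $\varepsilon_p:=K-h_p=b_p-a_p$. This is a non-decreasing function of $p$. We have $d(\ba)\le d(\bb)$, and $a_i\ge b_i$ for $i<u$. Hence $\sum_{p\ge u}\binom{a_p+1}{2}\le\sum_{p\ge u}\binom{b_p+1}{2}$, and \eqref{convex} gives $\sum_{p\ge u}b_p\varepsilon_p\ge0$.

Fix $i<u$. The ratio $\kappa_p:=(p-i+1)/b_p$ is positive and increasing in $p$. So there is a real number $\kappa>0$ with $(\kappa_p-\kappa)\varepsilon_p\ge0$ for all $p\ge u$. It follows that
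$$\sum_{p\ge u}(p-i+1)\varepsilon_p\ge\kappa\sum_{p\ge u}b_p\varepsilon_p\ge0.$$
Next, $I_i:f_p\subset\fn^{a_i-a_p}$ and $a_i-a_p\ge p-i+1+\varepsilon_p$. By \eqref{colon} and \eqref{convex},
$$\gamma(i,p)\ge\binom{a_i-a_p+1}{2}-\binom{p-i+1}{2}\ge(p-i+1)(1+\varepsilon_p).$$
Summing over $i<u\le p$, and noting that the remaining $\gamma(i,p)$ are non-negative, we get the claim. \qed

\medskip

From now on, assume that $\tau<u$. For $\tau\le p<m$ we have $h_p\le K$. We estimate $\Gamma_p$ in two ways, according as $\rho_p$ is positive or zero.

\medskip

\noindent{\it Claim 2.} If $\tau\le p<m$ and $\rho_p>0$, then $\Gamma_p\ge\binom{p+1}{2}+\tau$.

\medskip

\noindent{\it Proof of Claim 2.} The triple $(p,\,p+\rho_p-1,\,h_p)$ lies in $C(I)$. By Lemma~\ref{order}, so does $(i,\,p+\rho_p-1,\,h_p)$ for every $i<p$. Hence $\lambda_i(h_p)-\rho_p\ge p-i$. If $i<\tau$, then $h_p<h_i$, and \eqref{full} gives $\lambda_i(h_p)-\rho_p\ge p-i+1$. So the term $n=h_p$ of $\gamma(i,p)$ is at least $p-i$ for all $i<p$, and equals $p-i+1$ for $i<\tau$. \qed

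\medskip

\noindent{\it Claim 3.} If $\tau\le p<m$ and $\rho_p=0$, then $\Gamma_p\ge\sum_{i<u'}(p-i+1)$, where $u':=\min(u,p)$.

\medskip

\noindent{\it Proof of Claim 3.} Set $b:=K-p\ge1$ and
$$V:=\{\,c\in C(I)\mid c_3\ge K\,\},\qquad W:=\{\,c\in V\mid c_3-c_2\ge b\,\}.$$
Since $(p,p,h_p)\notin C(I)$, Lemma~\ref{order} shows that $c_1<p$ for all $c\in V$. Therefore
$$\#W=\sum_{i<p}\sum_{n\ge K}\min\{\,p-i+1+n-K,\ \lambda_i(n)\,\}\le\Gamma_p.$$
Every $c\in C(I)$ with $c_3<K$ lies in $C(F(\bb))$, and the two sets have the same size. Hence
$$\#V\ge\sum_{i<u}(K+1-i)\ge\sum_{i<u'}(K+1-i).$$

Call a pair $(i,n)$ {\it long} if some $c\in V\setminus W$ has $c_1=i$ and $c_3=n$. Each long pair accounts for at most $b$ elements of $V\setminus W$. So, if there are at most $u'$ long pairs, then $\#W\ge\#V-u'b\ge\sum_{i<u'}(p-i+1)$.

Suppose that there are more than $u'$ long pairs, and let $(i,n)$ be one of them. By Lemma~\ref{order}, $W$ contains the $p-i+1$ triples $(i,c_2,n)$ with $i\le c_2\le p$, and $(i',n)$ is long for all $i'\le i$. List the long pairs as $(i_0,n_0),(i_1,n_1),\ldots$ with $i_0\le i_1\le\cdots$. Then $i_j\le j$ for all $j$, and $\#W\ge\sum_{j<u'}(p-i_j+1)\ge\sum_{j<u'}(p-j+1)$. \qed

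\medskip

\noindent{\it End of the proof of Proposition~\ref{key}.} Set $v:=u-\tau\ge1$. For $\tau\le p<u$, Claims 2 and 3 give $\Gamma_p-\Phi_p\ge\binom{p+1}{2}$. For $p\ge u$, we have $\Gamma_p\ge\Phi_p$ if $\rho_p=0$. If $p\ge u$ and $\rho_p>0$, then by \eqref{Phi},
$$\Phi_p-\Gamma_p\le v-\binom{p-u+1}{2}\le v-(p-u).$$
Summing over $p$, we obtain
$$\Phi-\Gamma\le\binom{v+1}{2}-\sum_{p=\tau}^{\tau+v-1}\binom{p+1}{2}.$$
If $\tau\ge1$, the last sum is at least $1+2+\cdots+v$, so $\Phi\le\Gamma$. If $\tau=0$, that is, $h_0\le K$, the right side is $\binom{u+1}{2}-\binom{u+1}{3}$. It equals $1,2,2$ for $u=1,2,3$, and is non-positive for $u\ge4$.
\end{proof}

\begin{exmp}
The exceptional case does occur. The sequence $\bb=(3,1)$ is balanced of type $(2,1)$, with $d(\bb)=7$ and $T(\bb)=29$. For $I=(x,y)^2+\fm^3$, we have $\Gamma=1$ and $\Phi=2$, so $U(I)=31$.
\end{exmp}

\begin{thm}\label{main}
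If $m\ge1$ and $d\ge\binom{m+3}{3}$, then $T_{m+1}(d)\ge T_m(d)+2$.
\end{thm}

\begin{proof}
The balanced sequences of length $m$, ordered by their sums, form a chain. Apart from the first, the sequence of type $(K,u)$ arises from its predecessor by adding $1$ to the entry with index $u-1$. Let $\bb$ be the first sequence in the chain with $d(\bb)\ge d$, and let $(K,u)$ be its type. The sequence of type $(m,m)$ has colength $\binom{m+3}{3}-1<d$. Hence $K\ge m+1$.

Let $I$ be Borel fixed of initial degree $m$ and colength $d$, with $T(I)=T_m(d)$. Apply the operation $(-)^+$ to it $d(\bb)-d$ times. Lemma~\ref{U} and Proposition~\ref{key} give
\begin{equation}\label{upper}
T_m(d)-3d\le T(\bb)-3d(\bb)+4.
\end{equation}

Let $\bb'$ be the predecessor of $\bb$. Since $K\ge m+1$, its last entry is at least $2$. So $\bb'':=(\bb',1)$ is strictly decreasing of length $m+1$, and $d(\bb'')=d(\bb')+1\le d$. Applying \eqref{plus} repeatedly to $F(\bb'')$, we get
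\begin{equation}\label{lower}
T_{m+1}(d)-3d\ge T(\bb'')-3d(\bb'').
\end{equation}
The sequences $\bb$ and $\bb''$ have the same sum, and $d(\bb'')-d(\bb)=1-b_{u-1}$. By \eqref{flat},
\begin{align*}
\big(T(\bb'')-3d(\bb'')\big)-\big(T(\bb)-3d(\bb)\big)&=(2m+1)-(2u-1)-2(1-b_{u-1})\\
&=2(m-u)+2b_{u-1}.
\end{align*}
This is at least $6$, since $b_{u-1}=K+2-u\ge3$. Now compare \eqref{upper} with \eqref{lower}.
\end{proof}

\begin{cor}\label{necessary}
Let $I$ have colength $d$ as in \eqref{ktr}. If $T(I)=T(d)$, then $I$ contains no non-zero polynomial of degree less than $k$. If $I$ is moreover Borel fixed, then $x^k$ is the least power of $x$ in $I$.
\end{cor}

\section{Application to the largest tangent dimension}
Set $A:=\kk[X,Y,z]$, and regard $S$ as a subring of $A$ by $x=Xz$ and $y=Yz$. The monomial of $S$ with partial sums $c$ becomes $X^{c_1}Y^{c_2-c_1}z^{c_3}$. So $X^iY^jz^n$ lies in $S$ if and only if $i+j\le n$, and it lies in $zS$ if and only if $i+j<n$. Geometrically, $A$ is a chart of the blow-up of the origin, as in Zariski's theory of contracted ideals.

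Let $I$ be Borel fixed of initial degree $m$ and colength $d$, with sequence $\ba$. If a monomial $w'\in S$ divides a monomial $w\in S$ in $A$, then $c(w')\le c(w)$. Hence $IA\cap S=I$ by Lemma~\ref{order}. Set $I':=F(\ba)\supset I$ and $e:=d-d(\ba)$, and write
$$IA=z^mJ,\qquad I'A=z^mJ',\qquad \Lambda:=J'/J\cong I'A/IA.$$
Then $J'=(\,X^iz^{h_i-m}\mid 0\le i\le m\,)$. It is either $A$ or a Cohen--Macaulay ideal of codimension two.

The ideal $IA$ contains $X^iY^{a_i}z^{h_i}$ for $0\le i\le m$. So a monomial $X^iY^jz^n$ in $I'A\setminus IA$ satisfies $i<m$, $n\ge h_i$ and $j<a_i$, and hence lies in $S$. It follows that $\ell(\Lambda)=\ell(I'/I)=e$.

\begin{prop}\label{transform}
Let $g$ be the minimal number of generators of $J'$. Then
$$T(I)\le T(\ba)+(2g-1)e+\ext^1_A(\Lambda,\Lambda)-\hom_A(\Lambda,\Lambda).$$
In particular, if $\pi(\ba)=\emptyset$, then $T(I)\le T(\fm^m)+T(e)$.
\end{prop}

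\begin{proof}
We regard $S/I$ as a subring of $A/IA$.

\medskip

\noindent{\it Claim 1.} For each $\varphi\in\Hom_S(I,S/I)$, there is a unique $A$-linear map $\widetilde\varphi:IA\to A/IA$ whose restriction to $I$ is $z\varphi$.

\medskip

\noindent{\it Proof of Claim 1.} Let $w=X^iY^jz^n\in IA$. Choose a monomial $f\in I$ dividing $w$ in $A$, and set $\widetilde\varphi(w):=(w/f)\,z\varphi(f)$. It is enough to show that this value does not depend on $f$.

The value is unchanged if we replace $f$ by $zf$, $(x/z)f$, $(y/z)f$ or $(x/y)f$, provided that the new element $f'$ is a monomial of $S$ dividing $w$ in $A$. Indeed, $f'\in I$ because $I$ is Borel fixed. In the first three cases, $z\varphi(f')=(f'/f)\,z\varphi(f)$. In the last case, $Y\cdot z\varphi(f')=X\cdot z\varphi(f)$, and $Yf'=Xf$ divides $w$.

Apply these replacements as long as possible. The process ends at $X^{i'}Y^{j'}z^n$ with $i'=\min(i,n)$ and $j'=\min(j,n-i')$, whatever $f$ we started from. \qed

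\medskip

Let $H$ be the space of $\psi\in\Hom_A(I'A,A/I'A)$ such that $\psi(x^iy^{a_i})$ lies in the image of $zS$ for all $0\le i\le m$.

\medskip

\noindent{\it Claim 2.} We have $\ell(H)\le\eta(\ba)$.

\medskip

\noindent{\it Proof of Claim 2.} The count is modeled on Haiman's arrows \cite{H}. Set $B:=\kk[X,z]$, $g_i:=X^iz^{h_i}$ and $\fa:=(g_0,\ldots,g_m)\subset B$. Then $I'A=\fa A$, and $H$ is a multigraded subspace of $\Hom_B(\fa,B/\fa)\otimes_\kk\kk[Y]$.

Let $0\ne\theta\otimes Y^j\in H$, where $\theta$ has degree $\alpha$ in $X$ and degree $\beta$ in $z$. Let $i$ be the least index with $\theta(g_i)\ne0$, and call it the leading index of $\theta$. The image of $x^iy^{a_i}=Y^{a_i}g_i$ is a non-zero scalar multiple of $X^{i+\alpha}Y^{a_i+j}z^{h_i+\beta}$. This monomial lies in $zS$, so
$$0\le j<\beta-\alpha.$$
If $\alpha\ge0$, then $\beta>0$ and $\theta=0$. Hence $\alpha<0$, and $i_0:=i+\alpha$ satisfies $0\le i_0<i$.

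Since $\theta(g_i)\ne0$, we have $h_i+\beta<h_{i_0}$. Since $\theta(g_{i-1})=0$ and $Xg_{i-1}=z^{h_{i-1}-h_i}g_i$, we have $h_{i-1}+\beta\ge h_{i_0}$. Thus $n:=h_{i_0}-1-\beta$ satisfies $h_i\le n<h_{i-1}$. So $(i_0,n-m)$ is a box of $\pi(\ba)$. This box determines $(i,\alpha,\beta)$, and its hook length is $(i-1-i_0)+(h_{i_0}-1-n)+1=\beta-\alpha$.

The dimension of a multigraded component of $H$ is at most the number of leading indices occurring in it. Hence $\ell(H)$ is at most the number of possible $(i,\alpha,\beta,j)$, which is at most the sum of the hook lengths of $\pi(\ba)$. \qed

\medskip

\noindent{\it End of the proof of Proposition~\ref{transform}.} Set $s:=\sum_ia_i=\ell(S/(I+(z)))$. As $I$ is Borel fixed, the annihilator of $z$ in $S/I$ is the socle, and its dimension is $s$. The ideal $I$ is generated by $s+m+1$ monomials, namely the $x^iy^{a_i}$ and one monomial $x^iy^jz^l$ for each $x^iy^j\notin I$. So the kernel of $\varphi\mapsto\widetilde\varphi$ has dimension at most $s(s+m+1)$.

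Compose $\widetilde\varphi$ with $A/IA\to A/I'A$. The maps $\widetilde\varphi$ with composite zero lie in $\Hom_A(IA,\Lambda)\cong\Hom_A(J,\Lambda)$. From $0\to J\to J'\to\Lambda\to0$, we get
$$\hom_A(J,\Lambda)\le ge-\hom_A(\Lambda,\Lambda)+\ext^1_A(\Lambda,\Lambda).$$

The composites lie in the middle term of the exact sequence
$$\Hom_A(I'A,A/I'A)\to\Hom_A(IA,A/I'A)\to\Ext^1_A(\Lambda,A/I'A).$$
Those which come from the left term come from $H$. Since $\Ext^i_A(\Lambda,A)=0$ for $i<3$, the right term is isomorphic to $\Ext^2_A(\Lambda,J')$. The resolution $0\to A^{g-1}\to A^g\to J'\to0$ embeds it in $\Ext^3_A(\Lambda,A^{g-1})$, which has dimension $(g-1)e$. So the composites form a space of dimension at most $\eta(\ba)+(g-1)e$.

Adding the three estimates and using \eqref{flat}, we obtain the inequality. If $\pi(\ba)=\emptyset$, then $I'=\fm^m$, $g=1$ and $\Lambda=A/J$. In this case $\hom_A(\Lambda,\Lambda)=e$ and $\ext^1_A(\Lambda,\Lambda)\le T(e)$.
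\end{proof}

\begin{cor}\label{gain}
Let $\nu\ge0$ be the initial degree of $J'$ in the standard grading of $A$. Then
$$T(I)\le T(\ba)+(4\nu+3)e+\tfrac14(6e)^{4/3}.$$
\end{cor}

\begin{proof}
Take generic linear coordinates $\xi_1,\xi_2,\xi_3$ of $A$, and set $P':=\kk[\xi_2,\xi_3]$. By the Hilbert--Burch theorem, $g\le\nu+1$. So Proposition~\ref{transform}, \eqref{change} and \eqref{duality} give
$$T(I)\le T(\ba)+(2\nu+1)e+2\hom_{P'}(\Lambda,\Lambda).$$
Let $Q\subset Q'$ be the reverse lexicographic initial ideals of $J\subset J'$ in these coordinates. The module $M:=Q'/Q$ is a flat limit of rescalings of $\Lambda$. Hence $\hom_{P'}(\Lambda,\Lambda)\le\hom_{P'}(M,M)$.

Both $Q$ and $Q'$ are Borel fixed, and $\xi_1^\nu\in Q'$. Since $\xi_3$ is a non-zero divisor on $A/J'$, the ideal $Q'$ is generated by monomials in $\xi_1,\xi_2$ (see \cite[\S15.7]{E}). Decomposing $M$ by the exponent of $\xi_1$, we therefore get a direct sum of cyclic $P'$-modules. Let $M'$ be the sum of those with exponent less than $\nu$, and $M''$ the sum of the others. Then $M''\cong A/(Q:\xi_1^\nu)$, and $Q:\xi_1^\nu$ is Borel fixed, say of initial degree $q\ge0$. Over $P'$, the module $M'$ has at most $\nu$ generators and $M''$ has $q$ generators. Applying \eqref{homP} to $M''$, we get
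$$\hom_{P'}(M,M)\le\nu e+q\,\ell(M')+q\,\ell(M'')-\binom{q+2}{4}=(\nu+q)e-\binom{q+2}{4}.$$
This finishes the proof if $q=0$. If $q\ge1$, then
$$2qe-2\binom{q+2}{4}\le2e+2(q-1)e-\frac{(q-1)^4}{12}\le2e+\tfrac14(6e)^{4/3},$$
since the maximum of $2\zeta e-\zeta^4/12$ over $\zeta\ge0$ is attained at $\zeta=(6e)^{1/3}$.
\end{proof}

For the rest of the paper, write $d$ as in \eqref{ktr}. Let $\bb$ be the balanced sequence of length $k$ with $b_i=k+1-i$ for $i<t$ and $b_i=k-i$ for $t\le i<k$. Then $d(\bb)=d-r$, $F(\bb)=E(d-r)$, and $T(\bb)=L(d)$ by \eqref{flat}. Lemma~\ref{reduction} gives
\begin{equation}\label{union}
T(d)\ge L(d)+T(r).
\end{equation}

\begin{thm}\label{exact}
\begin{itemize}
\item[(1)] If $t=0$, then $T(d)=T(\fm^k)+T(r)$.
\item[(2)] If $r=0$, then $T(d)=L(d)=T(E(d))$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{union}, only the upper bounds are needed. Let $I$ be Borel fixed of colength $d$ with $T(I)=T(d)$, and let $\ba$ be its sequence. By Corollary~\ref{necessary}, $I$ has initial degree $k$.

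(1) We have $d-\binom{k+2}{3}=r\le k$, while the box $(0,0)$ would contribute $k+1$ to \eqref{volume}. So $\pi(\ba)=\emptyset$, and Proposition~\ref{transform} applies with $e=r$.

(2) By (1), we may assume that $t\ge1$. Then $\bb$ has type $(k,t)$. Proposition~\ref{key} gives $T(I)\le L(d)$ unless $t<k$, $t\le3$ and $\pi(\ba)=\emptyset$. In this remaining case, $T(I)\le T(\fm^k)+T(e)$ with $e=t(k+1)-\binom t2$. So it is enough to show that $T(e)$ is at most
$$D:=L(d)-T(\fm^k)=t(k+1)^2+\frac{t(3t+1)}{2}.$$
By Lemmas~\ref{reduction} and \ref{basic}, there is some $q\ge1$ with $\binom{q+2}{3}\le e$ and
$$T(e)\le D':=(2q+1)e-2\binom{q+2}{4}.$$
If $2q\le k$, then $D'\le(k+1)e\le D$. If $k<2q$, then $\binom{q+2}{3}\le e\le3k\le6q-3$, which forces $q\le4$. The conditions $t\le 3$, $t<k<2q$ and $\binom{q+2}{3}\le e$ leave six cases:
$$\begin{array}{c|cccccc}
(t,k,q)&(1,3,2)&(2,3,2)&(2,5,3)&(3,4,3)&(3,5,3)&(3,7,4)\\ \hline
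e&4&7&11&12&15&21\\
D'&18&33&67&74&95&159\\
D&18&39&79&90&123&207
\end{array}$$
In each of them $D'\le D$.
\end{proof}

\begin{exmp}
Part (2) gives $T(7)=29$, $T(9)=43$, $T(14)=78$, $T(17)=99$ and $T(19)=123$. Part (1) gives $T(39)=T(\fm^5)+T(4)=315+18=333$. The case $d=39$ was treated in \cite{RS} by a computer search.
\end{exmp}

\begin{thm}\label{asymp}
For all $d$, we have
$$T(d)=L(d)+\tfrac14(6r)^{4/3}+O(r^{5/4}),$$
where the implied constant is absolute. Moreover, if $k\gg0$ and $I$ is a Borel fixed ideal of colength $d$ with $T(I)=T(d)$, then the socle of $S/I$ has dimension $\sigma$.
\end{thm}

\begin{proof}
For the lower bound, we may assume that $r\ge1$. Let $q$ be maximal with $\binom{q+2}{3}\le r$. Then $q\ge(6r)^{1/3}-3$ and $T(r)\ge T(\fm^q)\ge q^4/4$. So $T(r)\ge\frac14(6r)^{4/3}-O(r)$, and we can use \eqref{union}.

For the upper bound, let $I$ be Borel fixed of colength $d$ with $T(I)=T(d)$. It has initial degree $k$. Let $\ba$, $e$ and $\nu$ be as in Corollary~\ref{gain}. Let $t'$ be the number of boxes of $\pi(\ba)$, and $n_j$ the number of its boxes with second coordinate $j$. Set $\Delta:=\sum_{j<j'}n_jn_{j'}$. The first coordinates of the boxes add up to $\sum_j\binom{n_j}{2}=\binom{t'}{2}-\Delta$. So \eqref{volume} gives
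$$d(\ba)\ge\binom{k+2}{3}+t'(k+1)-\binom{t'}{2}+\Delta.$$
If $t'>t$, the same estimate for a subdiagram with $t+1$ boxes would give $d(\ba)>d$. Hence $t'\le t$, and
\begin{equation}\label{excess}
e\le r+(t-t')(k+1)-\Delta.
\end{equation}

List the boxes of $\pi(\ba)$ in an order refining the componentwise order. If $(i,j)$ is the $p$th box, then $i+j+1\le(i+1)(j+1)\le p$. Hence $\eta(\ba)\le\binom{t'+1}{2}\le\binom{t+1}{2}$. The sum of $\ba$ is $s=\sigma-(t-t')$, and $\sigma+s+k+1\ge(k+1)^2$. By \eqref{flat},
\begin{equation}\label{loss}
T(\ba)\le L(d)-(t-t')(k+1)^2.
\end{equation}

The diagram $\pi(\ba)$ contains all $(i,j)$ with $i+j<\nu$. So $\binom{\nu+1}{2}\le t'\le k$, and $n_j\ge\nu-j$ for all $j$. We also have $e\le(k+1)^2$. Thus Corollary~\ref{gain} gives $T(I)\le T(\ba)+O(k^{2/3})\,e$. If $t'<t$, then $e\le2(t-t')(k+1)$ by \eqref{excess}, and
$$T(I)\le L(d)-(t-t')\big((k+1)^2-O(k^{5/3})\big).$$
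For $k\gg0$ this contradicts \eqref{union}. So $t'=t$ and $s=\sigma$, which is the second assertion.

Now \eqref{excess} gives $e\le r$ and
$$\sum_{0\le j<j'<\nu}(\nu-j)(\nu-j')\le\Delta\le r.$$
Hence $\nu=O(1+r^{1/4})$. Corollary~\ref{gain} and \eqref{loss} yield the upper bound for $k\gg0$. Only finitely many $d$ remain. Those with $r=0$ are covered by Theorem~\ref{exact}, and the others are absorbed in the implied constant.
\end{proof}

\begin{cor}
We have $T(E(d))=T(d)$ if $r=0$, and $T(E(d))<T(d)$ if $r\ge20$. In particular, the second conjecture of Brian\c{c}on and Iarrobino fails for a set of $d$ of density one.
\end{cor}

\begin{proof}
The case $r=0$ is Theorem~\ref{exact}. In general, $E(d)$ has sequence $\bb$, and the monomials of $F(\bb)\setminus E(d)$ are the $X^tY^jz^k$ with $j<r$. So $\Lambda\cong A/(X,Y^r,z)$, $J'=(X^t,z)$ and $g\le2$. Since $\ext^1_A(\Lambda,\Lambda)=3r$, Proposition~\ref{transform} gives $T(E(d))\le L(d)+5r$.

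Write $r=20q+p$ with $q\ge1$ and $0\le p<20$. As $T(\fm^4)=150$, Lemma~\ref{reduction} gives $T(r)\ge150q+3p>5r$. Now use \eqref{union}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARZ} A. Ascott, F. Rezaee and Z. Zhou, A monotonicity conjecture for the local maximal singularity of the Hilbert scheme of points, arXiv:2506.17704.

\bibitem{BI} J. Brian\c{c}on and A. Iarrobino, Dimension of the punctual Hilbert scheme, J. Algebra {\bf 55} (1978), 536--544.

\bibitem{E} D. Eisenbud, Commutative algebra with a view toward algebraic geometry, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{H} M. Haiman, $t,q$-Catalan numbers and the Hilbert scheme, Discrete Math. {\bf 193} (1998), 201--224.

\bibitem{MR} O. Mackenzie and F. Rezaee, A proof of the Brian\c{c}on--Iarrobino conjecture in three dimensions, preprint, 2025.

\bibitem{NR} U. Nagel and V. Reiner, Betti numbers of monomial ideals and shifted skew shapes, Electron. J. Combin. {\bf 16} (2009), no.~2, Research Paper 3.

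\bibitem{RS} R. Ramkumar and A. Sammartano, On the tangent space to the Hilbert scheme of points in $\mathbf{P}^3$, Trans. Amer. Math. Soc. {\bf 375} (2022); arXiv:1910.07662.

\bibitem{R} F. Rezaee, Conjectural criteria for the most singular points of the Hilbert schemes of points, arXiv:2312.04520.

\bibitem{RSa} F. Rezaee and P. Saberi, An obstruction to the maximal singularity of the Hilbert scheme of points on threefolds, arXiv:2609.04054.

\bibitem{St} B. Sturmfels, Four counterexamples in combinatorial algebraic geometry, J. Algebra {\bf 230} (2000), 282--294.

\bibitem{Y} K. Yanagawa, Alternative polarizations of Borel fixed ideals, Nagoya Math. J. {\bf 207} (2012), 79--93.
\end{thebibliography}

\end{document}
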